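# Functional time series prediction under partial observation without dimension reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the prediction of the remaining part of a curve from its observed part and $p$ earlier curves. The problem is usually treated as ill-posed, and known rates rest on conditions on the eigenvalues and on the prediction operator. We show that these conditions can be dropped when all update times are fitted together. For every sufficiently mixing Gaussian functional time series, unregularized least squares matches the best predictor with $K$ harmonics in the time of day, up to a relative error of order $(p+1)\{K+\log(mn)\}/n$. Here $n$ is the number of curves and $m$ is the number of points per curve. A final prediction error criterion selects $K$. If the covariance varies $\alpha$-smoothly over the day, one estimate attains the relative excess risk $\{(p+1)/n\}^{2\alpha/(2\alpha+1)}$ simultaneously for all update times, horizons and patterns of missing values, even if $m$ is exponential in a small power of $n$. This rate is minimax. On the same class, principal component, ridge and partial least squares predictors are not uniformly consistent.

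## 1 Introduction

Daily curves of air pollution or traffic flow are cut from one long record. At time $\tau$ of day $n+1$, a forecaster has seen $Y_1,\dots,Y_n$ and $Y_{n+1}|_{[0,\tau]}$, and needs the rest of the day. This paper asks how closely a predictor fitted to the data can approach the optimal one, and how to achieve this for every $\tau$.

Prediction of a complete curve goes back to Bosq (2000). Aue et al. (2015) fit a vector autoregression to principal component scores. Crambes and Mas (2013) give optimal rates for functional regression, and Mas and Roche (2026) for the functional autoregressive (FAR) model of order one. Updating with a partial curve is studied by Chiou (2012) and Shang (2017). The partial functional prediction (PFP) method of Jiao, Aue and Ombao (2019) corrects a FAR forecast by regressing the late part of the residual curve on its early part. Their rate requires polynomially decaying and separated eigenvalues, and a square-integrable regression kernel.

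Such conditions fail in simple cases. For an Ornstein–Uhlenbeck record the optimal forecast is a multiple of $Y_{n+1}(\tau)$, which is not a bounded functional on $L^2$. Kneip and Liebl (2020) point out that unbounded operators are typical in curve reconstruction. Seo (2024) proves consistency of principal component predictors under weak conditions. However, Theorem 4 below shows that eigenvalue conditions alone cannot give a uniform rate for any method.

In contrast to these methods, we do not fix $\tau$ before estimation. The forecasts made at neighbouring times use similar filters, applied to shifted data. We let the filter depend on $\tau$ through $K$ harmonics and minimize the squared error pooled over $\tau$. There are of order $K(p+1)m$ coefficients, possibly far more than $n$, and the design may be arbitrarily ill-conditioned. The results can be summarized as follows.

- About $(p+1)\{K+\log(mn)\}$ curves suffice to estimate the errors of all these filters to relative accuracy (Theorem 1). This gives an oracle inequality with no model for the curves (Theorem 2).
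- For smooth daily patterns, a single covariance estimate solves all prediction tasks at an adaptive rate (Theorem 3).
- The rate is optimal (Theorem 4). PFP and related methods cannot attain it with any tuning (Theorem 5).

The ingredients of the estimators are classical. Harmonic coefficients appear in the periodic autoregressions of Jones and Brelsford (1967). Averaging a covariance matrix along its diagonals is used by Shan et al. (1985) and Cai et al. (2013), and localized autoregression by Roueff and Sánchez-Pérez (2018). Xiao and Wu (2012) and Eldar et al. (2020) bound Toeplitz estimates frequency by frequency in the ordinary operator norm, and the latter list relative error as an open direction. Relative error is what prediction needs, and the ordinary sample covariance requires $n\gtrsim m$ to achieve it. The main new step is a bound on the effective dimension at each frequency that uses only mixing, without stationarity within the day or a lower bound on the spectrum.

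Section 2 gives the setting. Section 3 presents the algorithms and their rates, Section 4 contains the lower bounds, and Section 5 concludes. All proofs are in the supplementary material at the end.

## 2 Setting and Existing Predictors

### 2.1 Preliminaries

The curves are recorded at $m$ equally spaced points and form a second-order stationary sequence in $\mathbb R^m$, with arbitrary mean. Join them into one record by $X((k-1)m+j)=Y_k(j/m)$, $1\le j\le m$. This record is periodically correlated (Gladyshev, 1961). Put $q=p+1$, $P=qm$ and
$$Z_t=(X(t+1),\dots,X(t+P))^T,\qquad C_t=\operatorname{Cov}(Z_t),\qquad C=C_0 .$$
Thus $C$ is the covariance of $q$ consecutive curves. For a matrix $M$ we write $M(a)=a^*Ma$, and $\preceq$ is the positive semidefinite order. Assume $n\ge 8q$ and the following.

**(A.1)** Each $X(t)-EX(t)$ lies in the closed linear span of independent variables $\xi_1,\xi_2,\dots$ with mean zero, variance one and $E\exp(\xi_i^2/\kappa^2)\le2$.

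**(A.2)** Let $\rho(k)$ be the largest correlation between a linear functional of $(Y_j:j\le0)$ and one of $(Y_j:j\ge k)$. Then $\sum_{k\ge1}\rho(k)\le\Lambda q$.

The letter $c$ denotes positive constants that may change from line to line. They never depend on $m$, $n$, $p$ or the eigenvalues of $C$.

**Remark 1.** Every Gaussian series satisfies (A.1) with $\kappa=2$. Assumption (A.2) holds for independent curves with any covariance. It also holds for a FAR(1) process with operator $\Phi$ and covariance $\Sigma$ if $\|\Sigma^{-1/2}\Phi\Sigma^{1/2}\|<1$. Measurement error, if present, is part of $X$.

### 2.2 Prediction tasks

A *task* is to predict $\ell^TZ_t$ from the variables $b^TZ_t$, $b\in\mathcal O$, where $\ell\in\mathbb R^P$ and $\mathcal O$ is a subspace. A linear predictor has an *error filter* $a=\ell-b$ in the affine set $\mathcal A=\ell-\mathcal O$, and its error variance is $C_t(a)$. A minimizer $a_*(t)$ of $C_t$ over $\mathcal A$ gives the best linear predictor, which is the conditional mean in the Gaussian case.

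For partial prediction at time $\tau$, take $t$ to be a multiple of $m$, let $\mathcal O$ be spanned by the first $(p+\tau)m$ coordinates, and let $\ell$ be a later coordinate. Missing values only change $\mathcal O$. For continuous updating $h$ grid steps ahead, let $\ell$ be the last coordinate, let $\mathcal O$ be spanned by the first $P-h$, and let $t$ vary.

### 2.3 Predictors based on dimension reduction

Let $x_k$ be the vector of values of $Y_k$ on $[0,\tau]$. A predictor is of *span type* if it is a function of $Y_1,\dots,Y_n$ and the inner products $\langle x_{n+1},x_k\rangle$, $k\le n$.

**Remark 2.** Sample means, fitted curves and empirical eigenfunctions with positive eigenvalue are linear combinations of the past curves. Hence Steps 1–3 of PFP, applied to the recorded curves, give a predictor of span type under any tuning based on $Y_1,\dots,Y_n$. The same holds for principal component regression, ridge reconstruction (Kraus, 2015) and partial least squares.

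## 3 Pooled Functional Prediction

### 3.1 Pooled errors

Let $\mathcal B_K$ be the space of periodic filters $a(t)=\sum_{|j|\le K}a_je^{2\pi ijt/m}$ with $a_j\in\mathbb C^P$. To emphasize part of the day, we allow a weight $w=|\chi|^2$, where $\chi$ is a scalar trigonometric polynomial of the same form and of degree at most $J$. The pooled error and its unrestricted minimum for a task are
$$R_w(a)=\frac1m\sum_{t=0}^{m-1}w(t)\,C_t(a(t)),\qquad R_*=R_w(a_*).$$

Let $S$ be the sample covariance matrix, with divisor $n'=n-4q+1$, of the overlapping blocks $(Y_r,\dots,Y_{r+4q-1})$, $1\le r\le n'$. Let $S[t]$ be its principal submatrix with indices $t+1,\dots,t+P$. Put $N=3P$ and $\phi(t)=\sin^2(\pi t/N)1\{0\le t\le N\}$, and define
$$\widehat R_w(a)=\frac8{3N}\sum_{t=0}^{N-1}\phi(t)^2w(t)\,a(t)^*S[t]a(t).$$
Expanding $\sin^4$ shows that the numbers $8\phi(t)^2/(3N)$ sum to $1/m$ over each residue class modulo $m$. The subscript is omitted when $w=1$. Finally, put
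$$\varepsilon_K^2=q\{K+\log(mn)\}/n,\qquad \delta_K=\varepsilon_K+\varepsilon_K^2 .$$

### 3.2 Arbitrary daily patterns

Let $\mathcal A_K$ be the set of $a\in\mathcal B_K$ with $a(t)\in\mathcal A$ for all $t$, and let $R_K=\min_{\mathcal A_K}R_w$. Fix a constant $\lambda$.

**Step 1.** For each $K\ge0$ with $\lambda\varepsilon_{K+J}^2\le1$, compute a minimizer $\hat a_K$ of $\widehat R_w$ over $\mathcal A_K$.

**Step 2.** Among these $K$, let $\widehat K$ minimize $\mathrm{FPE}(K)=(1+\lambda\varepsilon_{K+J}^2)\widehat R_w(\hat a_K)$. Predict with $\hat a_{\widehat K}$.

### 3.3 Smooth daily patterns

For a guarantee at each single $\tau$, we estimate $C$ itself. With the Fejér kernel $F_K(t)=K^{-1}|\sum_{j=0}^{K-1}e^{2\pi ijt/m}|^2$, let
$$\widehat\Gamma_K=\frac8{3N}\sum_{t=0}^{N-1}\phi(t)^2F_K(t)S[t].$$
This smooths the sample covariance along its diagonals and never across them. Let $\mathcal K=\{2^i:i\ge0,\ 3\cdot2^i\le m\}\cup\{m\}$.

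**Step 1′.** Put $\widehat C_K=2\widehat\Gamma_{2K}-\widehat\Gamma_K$ for $K\in\mathcal K\setminus\{m\}$, and $\widehat C_m=\widehat\Gamma_m$.

**Step 2′.** Following Lepski (1990), let $\widehat C=\widehat C_K$ for the smallest $K\in\mathcal K$ such that $\pm(\widehat C_K-\widehat C_{K'})\preceq\lambda\delta_{K'}\widehat\Gamma_1$ for all $K'\ge K$ in $\mathcal K$.

**Step 3′.** For any task, predict with a minimizer $\hat a$ of $\widehat C$ over $\mathcal A$, and report the error variance $\hat\sigma^2=\widehat C(\hat a)$.

### 3.4 Convergence rates and the selection criterion

The first theorem is the basis of both procedures.

**Theorem 1.** *Under (A.1) and (A.2) there is $c_0=c_0(\kappa,\Lambda)\ge1$ such that, with probability at least $1-(mn)^{-1}$,*
$$|\widehat R(a)-R(a)|\le c_0\,\delta_K\,R(a)\qquad\text{for all }K\ge0\text{ and all }a\in\mathcal B_K .$$

**Theorem 2.** *Assume (A.1), (A.2) and $\lambda\ge288c_0^2$. On the event of Theorem 1, for all tasks and all weights with $\lambda\varepsilon_J^2\le1$,*
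$$R_w(\hat a_{\widehat K})-R_*\le c\min_K\Big[R_K-R_*+\frac{q\{K+J+\log(mn)\}}n\,R_*\Big].$$
*The minimum is over the values in Step 1, and $c$ depends only on $\lambda$.*

**Remark 3.** The bound is relative to the optimal error, so it remains informative at the shortest horizons. Only the optimal filter has to be regular in $\tau$. For an Ornstein–Uhlenbeck record with arbitrarily irregular periodic volatility, continuous updating has $R_0=R_*$. With $w=1$, the relative excess risk is then $O(q\log(mn)/n)$.

The second procedure needs one more assumption.

**(A.3)** There is a 1-periodic symmetric matrix function $\mathbf C(s)$ with $\mathbf C(t/m)=C_t$ such that, for every $a\in\mathbb R^P$, the function $s\mapsto a^T\mathbf C(s)a$ is at least $C(a)/L$ and has Hölder norm of order $\alpha>0$ at most $L\,C(a)$.

The Hölder norm includes the supremum norm. The assumption says that the variance of a functional changes smoothly as the functional slides through the day. It does not ask for smooth curves.

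**Theorem 3.** *Assume (A.1)–(A.3), let $\lambda\ge\lambda_0(\kappa,\Lambda,L)$, and put*
$$r_n=(q/n)^{2\alpha/(2\alpha+1)}+q\log(mn)/n .$$
*There is $c=c(\kappa,\Lambda,L,\alpha,\lambda)$ such that, if $r_n\le1/(4c^2)$, then on the event of Theorem 1*
$$(1-c\sqrt{r_n})\,C\preceq\widehat C\preceq(1+c\sqrt{r_n})\,C .$$
*Consequently, for all tasks simultaneously, with $\sigma^2=\min_{\mathcal A}C$,*
$$C(\hat a)\le(1+4c^2r_n)\,\sigma^2,\qquad|\hat\sigma^2-\sigma^2|\le c\sqrt{r_n}\,\sigma^2 .$$
*If $C_t$ does not depend on $t$, the first term of $r_n$ can be deleted.*

**Remark 4.** The procedure does not use $\alpha$. The assumptions hold uniformly in $m$ in the following cases.

- The record samples a stationary Gaussian process in continuous time with summable maximal correlations, plus any periodic mean.
- The record samples $\int g(s-x)v(x)^{1/2}\,dW(x)$, where $v$ is positive, 1-periodic and $\alpha$-Hölder. The kernel $g$ is $e^{-x}1\{x>0\}$ or any square-integrable function of bounded support. Here $a^T\mathbf C(s)a=\int g_a(x)^2v(x+s)\,dx$, with $g_a(x)=\sum_ua_ug(u/m-x)$. The eigenvalues may decay very slowly or faster than any polynomial.
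- The record is a sum of finitely many independent records of these kinds and stationary Gaussian ARMA errors on the grid.

**Remark 5.** Under (A.3), Theorem 2 with $w=1$ also gives the rate $r_n$. Factor out the kernel of $C$ and take coordinates in which $C=I$. With $\Pi$ the projection on $\mathcal O$ and $e=a_*(0)$, the optimal filter is $e-(\Pi\mathbf C(s)\Pi)^{-1}\Pi\mathbf C(s)e$. Its Hölder norm is at most $c|e|$, and $R_*\ge|e|^2/L$. Jackson's theorem gives $R_K-R_*\le cK^{-2\alpha}R_*$.

As in the theory of the final prediction error, the theorems evaluate the fitted filters under the law of the process. The next result transfers them to the actual next curve, with unknown mean.

Fit the filters on the first $\lfloor n/2\rfloor$ curves, and let $\mathcal F$ be the $\sigma$-field of these curves. Let $V=(Y_{n+1-q},\dots,Y_{n+1})$ have mean $\mu$ and covariance $\Sigma$. Let $\hat\mu$ be the average of all blocks of $q+1$ consecutive curves with indices in $(3n/4,n]$.

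**Proposition 1.** *Let the series be Gaussian and satisfy (A.2), and let $n\ge16q$. With probability at least $1-4P\rho(\lceil n/4\rceil)^2$, for all vectors $a$ and all $\mathcal F$-measurable $\hat a$,*
$$E\big[\{\hat a^T(V-\hat\mu)-a^T(V-\mu)\}^2\,\big|\,\mathcal F\big]\le4\,\Sigma(\hat a-a)+c\,(q/n)\,\Sigma(\hat a).$$

When $\hat a$ and $a$ are the fitted and optimal error filters, padded with zeros, the term in braces is the difference of the two forecasts. The quantity $\Sigma(\hat a-a)$ is the excess risk bounded above. Under geometric mixing the exceptional probability is negligible if $\log m=o(n)$.

## 4 Optimality and Comparison with Existing Methods

Let $Y^*(s)$ be the conditional mean of $Y_{n+1}(s)$ given the $p$ previous curves and $Y_{n+1}|_{[0,\tau]}$. The Ornstein–Uhlenbeck (OU) record is the stationary solution of $X(t)=rX(t-1)+\sqrt{1-r^2}\,\xi(t)$, with $r=e^{-1/m}$ and independent standard normal $\xi(t)$.

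### 4.1 Minimax lower bound

**Theorem 4.** *Fix $\alpha\ge0$ and $0<\tau_0<\tau_1<\tau_2<1$. There are $c,c_1>0$ such that, if $m\ge c_1(n/q)^{1/(2\alpha+1)}$, some prior on centered Gaussian series has the following properties.*

1. *Each series satisfies (A.2) with $\Lambda=3$ and, if $\alpha>0$, (A.3) with $L=2$. Its covariance lies between $1/4$ and $9/4$ times that of the OU record.*
2. *For all grid points $\tau\in[\tau_0,\tau_1]$ and $s\in[\tau_2,1]$, the error variance of $Y^*(s)$ is at most one, and every function $\widehat Y(s)$ of $Y_1,\dots,Y_n,Y_{n+1}|_{[0,\tau]}$ satisfies, under the prior,*
$$\Pr\big[\{\widehat Y(s)-Y^*(s)\}^2\ge c\,(q/n)^{2\alpha/(2\alpha+1)}\big]\ge c .$$

**Remark 6.** For such grids, $r_n$ is therefore optimal in both $n$ and $p$ whenever $\log(mn)\le(n/q)^{1/(2\alpha+1)}$. This holds for a single forecast and on average over $\tau$. Solving all tasks at once and adapting to $\alpha$ cost only a constant. The case $\alpha=0$ shows that some regularity beyond eigenvalue decay is necessary: the eigenvalues are of the OU order, yet no method is uniformly consistent.

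### 4.2 Predictors of span type

**Theorem 5.** *Let $\widehat Y$ be of span type.*

*(a) For the OU record and grid points $\tau<s\le1$ with $\tau m\ge4n$,*
$$E\{\widehat Y(s)-Y^*(s)\}^2\ge\frac{c\,\tau}{n(s-\tau)}\,E\{Y_{n+1}(s)-Y^*(s)\}^2 .$$

*(b) Let $m\ge4n$ be even, $\tau=1/2$, and $X(t)=\frac12X(t-m/2)+\xi(t)$. The optimal error variance is one, and the average of $E\{\widehat Y(s)-Y^*(s)\}^2$ over the grid points $s>\tau$ is at least $1/8$.*

**Remark 7.** At the next grid point in (a), the relative excess risk is at least $c\tau m/n$. It grows without bound as the grid is refined. Both records are stationary and geometrically mixing, so Theorem 3 gives $O(q\log(mn)/n)$ in both cases.

## 5 Conclusion

Pooling over update times removes the need to regularize the covariance. The number of curves required is governed by the number of lags and by how fast the optimal predictor changes during the day. The resolution enters through one additive logarithm, and the eigenvalues do not enter.

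The results have limits. They need a common regular grid, and the constant $\lambda$ needs bounds on $\kappa$ and $\Lambda$, and on $L$ in Theorem 3. Assumption (A.3) suits curves cut from a continuous record. Curves that restart each day are covered by Theorems 1 and 2, but in general not by Theorem 3. We do not claim that the logarithmic term is necessary, and we have not studied numerical performance.

## Supplementary Material: Proofs

Integrals over frequencies are taken with respect to the uniform probability on the circle, and $|\nu|$ is the distance from $\nu$ to $2\pi\mathbb Z$. For a random variable, $\|\cdot\|$ is the $L^2$ norm. Write $X^0=X-EX$ and $\hat b(\nu)=\sum_tb_te^{it\nu}$.

### S.1 Two lemmas

Put $\rho(k)=1$ for $k\le0$ and $\varrho(h)=\rho(\lfloor|h|/m\rfloor-4q)$. Let $\mathcal H_t$ be the complex span of $X^0(u)$, $t<u\le t+4P$.

**Lemma 1.** *If $\zeta\in\mathcal H_t$ and $\zeta'\in\mathcal H_{t'}$, then $|E\zeta\overline{\zeta'}|\le\varrho(t-t')\|\zeta\|\|\zeta'\|$. Moreover, $\sum_h\varrho(h)\le cP$ and $\sum_k\varrho(km)\le cq$.*

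*Proof.* Times at distance at least $km$ lie in curves whose indices differ by at least $k$. The number $\rho(k)$ is the norm of a product of two orthogonal projections, so complex coefficients do not change it. The sums are bounded by (A.2). ∎

The second lemma is a standard perturbation bound for projections; compare Cleveland (1971).

**Lemma 2.** *Let $Q\ge0$ and $\widehat Q$ be real quadratic forms with $|\widehat Q-Q|\le\eta Q$ and $\eta\le1/2$. If $a$ and $\hat a$ minimize them over the same affine set, then*
$$Q(\hat a)-Q(a)=Q(\hat a-a)\le4\eta^2Q(a),\qquad|\widehat Q(\hat a)-Q(a)|\le\eta Q(a).$$

*Proof.* For $d=\hat a-a$, the normal equations give $Q(a,d)=\widehat Q(\hat a,d)=0$. This yields the equality, and also
$$(1-\eta)Q(d)\le\widehat Q(d)=(Q-\widehat Q)(a,d)\le\eta\,Q(a)^{1/2}Q(d)^{1/2}.$$
The last claim follows by minimizing in $(1-\eta)Q\le\widehat Q\le(1+\eta)Q$. ∎

### S.2 Proof of Theorem 1

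We use Theorem 3.1 of Krahmer, Mendelson and Rauhut (2014). Let $\xi$ be a finite vector of variables as in (A.1), and let $\mathcal M$ be a set of complex matrices. Let $d_F$ and $d_o$ be the radii of $\mathcal M$ in the Frobenius and operator norms, and let $\gamma_2$ be Talagrand's functional of $\mathcal M$ for the operator norm. For $x\ge1$, with probability at least $1-2e^{-x}$,
$$\sup_{M\in\mathcal M}\big||M\xi|^2-E|M\xi|^2\big|\le c(\kappa)\big\{(\gamma_2+d_o\sqrt x)(\gamma_2+d_F)+d_o^2x\big\}.\tag{1}$$
By the majorizing measure theorem, the $\gamma_2$ functional of a Euclidean ellipsoid with semi-axes $s_j$ is at most $c(\sum s_j^2)^{1/2}$ (Talagrand, 2014).

**Averaged spectra.** Let $\zeta(t)\in\mathcal H_t$ be a sequence whose covariance is invariant under a shift by $m$. Define
$$\gamma(h)=\frac1m\sum_{t=0}^{m-1}E\zeta(t+h)\overline{\zeta(t)},\qquad g(\nu)=\sum_h\gamma(h)e^{-ih\nu}=\lim_{T\to\infty}\frac1TE\Big|\sum_{t=1}^T\zeta(t)e^{-it\nu}\Big|^2 .$$
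Lemma 1 and the Cauchy–Schwarz inequality give $|\gamma(h)|\le\varrho(h)\gamma(0)$. Hence
$$0\le g(\nu)\le cP\int g .\tag{2}$$
The filtered sequence $\sum_ub_u\zeta(t+u)$ has averaged spectrum $|\hat b|^2g$.

Fix $K$. For $a\in\mathcal B_K$ let $\zeta_a(t)=a(t)^T(Z_t-EZ_t)$, with averaged spectrum $g_a$. Then $\int g_a=R(a)$.

For each $\nu$, the map $a\mapsto g_a(\nu)$ is a nonnegative Hermitian form of *rank at most $2K+1$*. To see this, put $\nu_j=\nu-2\pi j/m$. Up to boundary terms whose $L^2$ norm is bounded in $T$,
$$\sum_{t=1}^T\zeta_a(t)e^{-it\nu}=\sum_{|j|\le K}\Big(\sum_{u=1}^Pa_{j,u}e^{iu\nu_j}\Big)\sum_{t=1}^TX^0(t)e^{-it\nu_j}.$$
So $g_a(\nu)=0$ whenever the $2K+1$ sums in parentheses vanish.

**Local norms.** Put $\Psi(\nu)=(1+P|\nu|)^{-2}$ and
$$W_\omega(a)=\int\Psi(\nu-\omega)g_a(\nu).$$
Filter $\zeta_a$ with $b_u=P^{-1}e^{-iu\nu}$, $0\le u<P$. Then $\hat b(\nu)=1$ and $|\hat b|^2\le c\Psi(\cdot-\nu)$, so (2) gives $g_a(\nu)\le cPW_\nu(a)$. Since $\Psi(x)\Psi(y)\le\Psi(x+y)$, it follows that
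$$\Psi(\nu-\omega)\,g_a(\nu)\le cP\,W_\omega(a)\qquad\text{for all }\nu,\omega.\tag{3}$$

Let $\operatorname{tr}_\omega$ denote the trace of a form with respect to $W_\omega$, after factoring out the null space of $W_\omega$. By (3) and the rank bound,
$$\operatorname{tr}_\omega g_{\,\cdot}(\nu)\le c(K+1)P/\Psi(\nu-\omega).\tag{4}$$

**Effective dimension at one frequency.** Define
$$U_{r,\omega}(a)=\frac1N\sum_t\phi(t)e^{-i\omega t}\zeta_a(t+(r-1)m),\qquad Q_\omega(a)=\|U_{r,\omega}(a)\|^2 .$$
The form $Q_\omega$ does not depend on $r$. Put $T(s)=N^{-1}\sum_t\phi(t-s)e^{-i\omega t}\zeta_a(t)$, so that $T(0)=U_{1,\omega}(a)$. The triangle and Cauchy–Schwarz inequalities give
$$Q_\omega(a)\le\frac2m\sum_{s=0}^{m-1}\|T(s)\|^2+2m\sum_{s=0}^{m-1}\|T(s+1)-T(s)\|^2\le\frac2{N^2}\int(1+m^2|\nu-\omega|^2)\,|\hat\phi(\nu-\omega)|^2g_a(\nu).$$

The third differences of $\phi$ have $\ell^1$ norm at most $cN^{-2}$. Summation by parts therefore gives $|\hat\phi(\nu)|\le cN(1+N|\nu|)^{-3}$. As $m\le P$, we obtain $Q_\omega(a)\le c\int\Psi(\nu-\omega)^2g_a(\nu)$. With (4) and $\int\Psi\le c/P$, this yields
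$$Q_\omega\le cW_\omega,\qquad\operatorname{tr}_\omega Q_\omega\le c(K+1).\tag{5}$$

**Concentration.** Fix $\omega$, and let $\bar U(a)$ be the average of $U_{r,\omega}(a)$ over $r\le n'$. By (A.1) we can write
$$\big(U_{r,\omega}(a)-\bar U(a)\big)_{r\le n'}\big/\sqrt{n'}=M_{\omega,a}\,\xi,$$
where $M_{\omega,a}$ is linear in $a$. By Lemma 1, the covariance matrix of $(U_{r,\omega}(a))_r$ has absolute row sums at most $cqQ_\omega(a)$. Centering is an orthogonal projection, and $n'\ge n/2$. Therefore
$$\|M_{\omega,a}\|_F^2\le Q_\omega(a),\qquad\|M_{\omega,a}\|_{\rm op}^2\le\frac{cq}nQ_\omega(a),\qquad0\le Q_\omega(a)-E|M_{\omega,a}\xi|^2=\|\bar U(a)\|^2\le\frac{cq}nQ_\omega(a).$$

Take $\mathcal M=\{M_{\omega,a}:W_\omega(a)\le1\}$. By (5) and the ellipsoid bound,
$$d_F\le c,\qquad d_o\le c\sqrt{q/n},\qquad\gamma_2\le c\sqrt{q(K+1)/n}.$$
Apply (1) with $x=3\log(mn)$. With probability at least $1-2(mn)^{-3}$,
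$$\big||M_{\omega,a}\xi|^2-Q_\omega(a)\big|\le c\,\delta_KW_\omega(a)\qquad\text{for all }a\in\mathcal B_K.\tag{6}$$
If $\xi$ is infinite, apply (1) to its first $I$ coordinates and let $I\to\infty$. Truncation does not increase the three parameters. The supremum converges in probability because $\mathcal B_K$ is finite-dimensional.

**Summing over frequencies.** Let $\omega$ range over the $N$ frequencies $2\pi l/N$. Parseval's identity gives
$$\widehat R(a)=\frac83\sum_\omega|M_{\omega,a}\xi|^2,\qquad R(a)=\frac83\sum_\omega Q_\omega(a).$$
Moreover $\sum_\omega\Psi(\nu-\omega)\le c$, so $\sum_\omega W_\omega(a)\le cR(a)$. Summing (6) proves the inequality.

It suffices to treat $K<m$, because $\mathcal B_{m-1}$ contains every periodic filter. The total failure probability is at most $2Nm(mn)^{-3}\le(mn)^{-1}$. ∎

### S.3 Proof of Theorem 2

If $a\in\mathcal B_K$, then $\chi a\in\mathcal B_{K+J}$, $R_w(a)=R(\chi a)$ and $\widehat R_w(a)=\widehat R(\chi a)$. Write $e_K=\varepsilon_{K+J}^2$, $\widehat R_K=\widehat R_w(\hat a_K)$ and $v_K=16c_0^2e_KR_K$. For every $K$ in Step 1, Theorem 1 gives the hypothesis of Lemma 2 with $\eta=2c_0\sqrt{e_K}\le1/2$. Hence
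$$R_w(\hat a_K-a_*)=R_w(\hat a_K)-R_*\le R_K-R_*+v_K,\qquad\tfrac12R_K\le\widehat R_K\le\tfrac32R_K.\tag{7}$$
Also $R_w(\hat a_K-a_K)\le v_K$, where $a_K$ minimizes $R_w$ over $\mathcal A_K$. The sets $\mathcal A_K$ are nested, so $\widehat R_w(\hat a_K-\hat a_{K'})=|\widehat R_K-\widehat R_{K'}|$, and likewise for $R_w$ and $a_K$.

Fix $K$ and suppose $\widehat K\le K$. The choice of $\widehat K$ gives $\widehat R_{\widehat K}-\widehat R_K\le\lambda e_K\widehat R_K$. Thus $R_w(\hat a_{\widehat K}-\hat a_K)\le3\lambda e_KR_K$.

Suppose $\widehat K>K$. Then
$$\tfrac12\lambda e_{\widehat K}R_{\widehat K}\le\widehat R_w(\hat a_K-\hat a_{\widehat K})+\lambda e_K\widehat R_K\le\tfrac92\big(v_K+v_{\widehat K}+R_K-R_*\big)+\tfrac32\lambda e_KR_K .$$
Since $\lambda\ge288c_0^2$, the term $\frac92v_{\widehat K}$ is at most half the left side. Hence $v_{\widehat K}\le c(R_K-R_*+e_KR_K)$, while $R_{\widehat K}\le R_K$.

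In both cases (7) gives $R_w(\hat a_{\widehat K})-R_*\le c(R_K-R_*+e_KR_K)$. Finally, $e_KR_K\le e_KR_*+R_K-R_*$. ∎

### S.4 Proof of Theorem 3

Let $\Gamma_K=m^{-1}\sum_{t=0}^{m-1}F_K(t)C_t$. For $K\le m$ the kernel has grid average one, so $C/L\preceq\Gamma_K\preceq LC$. Apply Theorem 1 to $a(t)=K^{-1/2}\sum_{j<K}e^{2\pi ijt/m}\,b$ with $b\in\mathbb R^P$. This gives $\pm(\widehat\Gamma_K-\Gamma_K)\preceq c_0L\delta_KC$.

Next consider the bias. The kernel $2F_{2K}-F_K$ has degree $2K-1$, and its Fourier coefficients equal one for $|j|\le K$. If $3K\le m$, grid averaging against it therefore returns the value at zero of any trigonometric polynomial of degree $K$. The grid average of its modulus is at most 3. Jackson's theorem, applied to $a^T\mathbf C(s)a$, gives
$$\pm(2\Gamma_{2K}-\Gamma_K-C)\preceq b_KC,\qquad b_K=c(\alpha)LK^{-\alpha}.$$
Since $\Gamma_m=C$, put $b_m=0$. If $C_t$ is constant, put all $b_K=0$.

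Let $K^*$ be the smallest $K\in\mathcal K$ with $b_K\le\delta_K$. Consecutive elements of $\mathcal K$ have ratio at most 6, and the smallest element is at most 2. Hence $K^*\le c(n/q)^{1/(2\alpha+1)}$, and $K^*\le2$ if $C_t$ is constant. In either case $\delta_{K^*}\le c\sqrt{r_n}$.

For $K\ge K^*$ we have $\pm(\widehat C_K-C)\preceq c_2\delta_KC$, with $c_2=5c_0L+1$. As $r_n$ is small, $C/(2L)\preceq\widehat\Gamma_1\preceq2LC$. So $K^*$ passes the test of Step 2′ if $\lambda\ge\lambda_0=4Lc_2$. The selected index is then at most $K^*$, and
$$\pm(\widehat C-C)\preceq(2L\lambda+c_2)\,\delta_{K^*}C .$$
Lemma 2 gives the remaining claims. ∎

### S.5 Proof of Proposition 1

Let $G$ be either $V-\mu$ or $\hat\mu-\mu$. Write $G=A\tilde G$, where $\tilde G$ is standard normal, has dimension at most $2P$, and is linear in the curves with index above $3n/4$. Conditional expectations are linear, so
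$$E\big|E(\tilde G\mid\mathcal F)\big|^2\le2P\rho(\lceil n/4\rceil)^2 .$$
By Markov's inequality, both conditional means have length at most one with the stated probability. The conditional covariance of $\tilde G$ is at most $I$. On this event, therefore, $E(GG^T\mid\mathcal F)\preceq2\operatorname{Cov}(G)$.

Lemma 1 gives $\operatorname{Cov}(\hat\mu)\preceq cq\Sigma/n$. The term in braces equals $(\hat a-a)^T(V-\mu)-\hat a^T(\hat\mu-\mu)$, and the claim follows. ∎

### S.6 Proof of Theorem 4

**Construction.** Put $K=\lceil(n/q)^{1/(2\alpha+1)}\rceil$, $H=\lceil q/2\rceil$ and $\beta=c_*K^{-\alpha}$, with $c_*\le1$ small. Fix a smooth nonzero $\psi\ge0$ supported in $(0,1)$, and let
$$u(s)=\psi\Big(\frac{s-\tau_1}{\tau_2-\tau_1}\Big),\qquad e_i(s)=\sqrt K\,\psi(2Ks/\tau_0-K-i),\quad0\le i<K .$$
Sample a function $f$ as $(m^{-1/2}f(t/m))_{t\in\mathbb Z}$, and let $u_k,e_{ik}\in\ell^2(\mathbb Z)$ be the sampled translates to day $k$. Their supports are disjoint. For $c_1$ large, their norms lie between two positive constants.

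For $0\le l<H$ and $|h|<H$, put $d_l(h)=H^{-1}(1-|h|/H)\cos(2\pi lh/H)$. The transform $\hat d_l$ is the average of the translates by $\pm2\pi l/H$ of $|H^{-1}\sum_{h=0}^{H-1}e^{ih\nu}|^2$. Hence
$$\hat d_l\ge0,\qquad\sum_l\hat d_l=1,\qquad\int\hat d_l=\frac1H,\qquad\int\hat d_l^{\,2}\ge\frac1{3H}.\tag{8}$$

Let $\xi$ be Gaussian white noise on $\mathbb Z$ and $z_{ik}=\langle e_{ik},\xi\rangle$. Define $y_k\in\mathbb R^{KH}$ by
$$y_k(i,l)=\beta K^{-1/2}\sum_{|h|<H}d_l(h)\,z_{i,\,k-H+1-h}.$$
This vector involves only days $k-p,\dots,k$. For $\theta\in[-1,1]^{KH}$ put
$$g_k=\theta^Ty_k,\qquad\xi'=\xi+\sum_kg_ku_k,\qquad X(t)=\sqrt{1-r^2}\sum_{j\ge0}r^j\xi'(t-j).$$
Under the prior, the coordinates of $\theta$ are independent with density $\cos^2(\pi x/2)$.

**The assumptions.** We have $\xi'=(I+B_0)\xi$, where $B_s=U_s\Theta E_s^T$. The columns of $U_s$ and $E_s$ are the daily translates of $u(\cdot+s)$ and $e_i(\cdot+s)$, sampled as above. The convolution $\Theta$ maps $z$ to $g$, and $\|\Theta\|\le\beta$ by (8).

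Disjointness of supports gives $\|\partial_s^jU_s\|\le c_j$ and $\|\partial_s^jE_s\|\le c_jK^j$. So $\|B_s\|\le c\beta\le1/2$, which gives the covariance comparison. For $\alpha>0$, interpolation shows that $B_s$ has Hölder norm at most $c\beta K^\alpha=cc_*$.

For each $a$ there is $b\in\ell^2$, linear in $a$, with $a^TZ_t=\langle b,\xi'(\cdot+t)\rangle$. Define $a^T\mathbf C(s)a=\|(I+B_s)^Tb\|^2$. Then $\mathbf C(t/m)=C_t$, and (A.3) holds with $L=2$ for small $c_*$.

A linear functional of the curves from day $k\ge q$ onward is $\langle b,\xi'\rangle$, where $b(t-1)=rb(t)$ for $t\le(k-1)m$. Its standard deviation is at least $\|b\|/2$. The part of $b$ on $t>pm$ gives a variable independent of days $\le0$. The other part has norm at most $e^{-(k-q)}\|b\|$. Hence $\rho(k)\le3e^{-(k-q)}$ and $\sum_k\rho(k)\le q+2\le3q$.

**The optimal forecast.** On the supports of the $e_{ik}$ we have $\xi'=\xi$. The observed part of the window therefore determines $y_{n+1}$. It follows that
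$$Y^*(s)=e^{-(s-\tau)}Y_{n+1}(\tau)+\varpi\,g_{n+1},$$
where $\varpi\ge c$ does not depend on $\theta$. The error variance is $1-e^{-2(s-\tau)}$. It remains to bound the error of an estimator $\hat g$ of $g_{n+1}$.

**Information.** Reveal all $z_{ik}$, whose law does not depend on $\theta$. Given them, the data are a function of ancillary noise and of the following independent Gaussian variables.

- The variables $\langle u_k,\xi'\rangle$, $1\le k\le n$, have mean $\|u_k\|^2g_k$ and variance $\|u_k\|^2$.
- The variable $X(0)$ has variance at least $c$, free of $\theta$. Its mean depends on $\theta$ through $\sum_{k\le0}\varpi_kg_k$, where $|\varpi_k|\le ce^k$.

Let $\Sigma_k=Ey_0y_k^T$. By (8), $(\sum_lx_l\hat d_l)^2\le\sum_lx_l^2\hat d_l$. Consequently
$$\|\Sigma_k\|\le\|\Sigma_0\|\le c\beta^2/(KH),\qquad\operatorname{tr}\Sigma_0\asymp\beta^2 .$$
The numbers $\operatorname{tr}\Sigma_k$ are the Fourier coefficients of a function bounded by $c\beta^2\sum_l\hat d_l^{\,2}\le c\beta^2$. So $\sum_k(\operatorname{tr}\Sigma_k)^2\le c\beta^4$. Wick's formula gives
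$$E(y_0^Ty_k)^2\le(\operatorname{tr}\Sigma_k)^2+2KH\|\Sigma_0\|^2 .$$
The expected Fisher information in the direction $y_{n+1}$ is thus at most $c\beta^4\{1+n/(KH)\}\le c\beta^2$. This includes the contribution of $X(0)$, which is at most $c\beta^4$ by Minkowski's inequality.

We now use the van Trees argument (Gill and Levit, 1995). Let $D$ be the derivative in $\theta$, in the direction $y_{n+1}$, of the logarithm of the prior density times the conditional likelihood. For bounded $\hat g$, integration by parts gives $E(\hat g-g_{n+1})D=E|y_{n+1}|^2$. The prior has information $\pi^2I$, so $ED^2\le c\beta^2$. By the Cauchy–Schwarz inequality, $E(\hat g-g_{n+1})^2\ge c_3\beta^2$.

Apply this to an arbitrary $\hat g$ clipped at $\pm A\beta$. For every $\delta>0$,
$$c_3\beta^2\le\delta^2\beta^2+4A^2\beta^2\Pr(|\hat g-g_{n+1}|>\delta\beta)+4E\big[g_{n+1}^2;\,|g_{n+1}|>A\beta\big].$$
Given $\theta$, the variable $g_{n+1}$ is centered normal with variance at most $c\beta^2$. Taking $A$ large and $\delta$ small proves the theorem. ∎

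### S.7 Proof of Theorem 5

**(a)** Put $M=\tau m$. Let $x_k(j)$, $0\le j<M$, be the value of $Y_k$ taken $j$ steps before $\tau$. Then $Y^*(s)=e^{-(s-\tau)}x_{n+1}(0)$, with error variance at most $2(s-\tau)$. Let $v$ be the conditional variance of $x_{n+1}(0)$ given the past curves and the $n$ inner products. It suffices to show that $Ev\ge c\tau/n$.

Given the past curves, $x_{n+1}$ is Gaussian with a covariance $\Omega$ that satisfies
$$\eta^T\Omega^{-1}\eta=\frac1{1-r^2}\sum_{j=0}^{M-1}\{\eta(j)-r\eta(j+1)\}^2,\qquad\eta(M)=0 .$$
Suppose $\eta\ne0$ is orthogonal to $x_1,\dots,x_n$. Then $\eta^T\Omega^{-1}x_{n+1}$ is conditionally independent of the inner products and has covariance $\eta(0)$ with $x_{n+1}(0)$. Hence
$$v\ge\eta(0)^2/\eta^T\Omega^{-1}\eta.\tag{9}$$

Let $b=\lfloor M/(2n)\rfloor\ge2$. Put $f_0(x)=x(1-x)^2$ and $f_1(x)=x^2(1-x)^2$ on $[0,1]$, and zero elsewhere. Normalize the sequences $f_0(j/b)$ and $f_1(j/b-i)$, $1\le i<2n$, to obtain orthonormal $\varphi_0,\dots,\varphi_{2n-1}$. For $\theta\in\mathbb R^{2n}$ put $\varphi=\sum_i\theta_i\varphi_i$ and $\eta(j)=\varphi(j)-r\varphi(j+1)$.

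The functions $f_0$ and $f_1$ have Lipschitz derivatives on $[0,\infty)$ and $\mathbb R$ respectively, and $1-r\le1/b$. It follows that
$$\eta^T\Omega^{-1}\eta\le c\,mb^{-4}|\theta|^2,\qquad\eta(0)^2\ge c\,b^{-3}\theta_0^2 .$$

Since $\varphi(0)=\varphi(M)=0$,
$$\langle\eta,x_k\rangle=\sum_{j=1}^{M-1}\varphi(j)\{x_k(j)-rx_k(j-1)\}.$$
The terms in braces are backward innovations of the OU record. They are independent and identically distributed normal variables over $j$ and $k$. The orthogonality conditions thus confine $\theta$ to a uniformly distributed $n$-dimensional subspace of $\mathbb R^{2n}$.

Take $\theta$ to be the projection of the first unit vector on this subspace. Then $\theta_0^2/|\theta|^2=|\theta|^2$ has mean $1/2$. By (9), $Ev\ge cb/m\ge c\tau/n$.

**(b)** The optimal forecast of the second half of the day is $x_{n+1}/2$. Given the past curves, $x_{n+1}$ is Gaussian with covariance $I_{m/2}$. Conditioning on $n$ linear functionals leaves a covariance of trace at least $m/2-n$. The average excess error is therefore at least $\frac14(1-2n/m)\ge\frac18$. ∎
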